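\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[leqno]{amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prb}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ope}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\title{Uniqueness and critical exponent for stochastic partial differential equations with singular terminal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \textbf{Abstract.} We study the non negative solutions of a heat equation with absorption $u^{1+q}$ and a noise depending on the gradient, when the terminal value is infinite on a closed set. We show that uniqueness is governed by a critical exponent $q_c$, the inverse of a Lyapunov exponent. The solution is unique for all data whose singular set has no Lebesgue null portion if and only if $q<q_c$, and this is also the exact range in which point singularities exist. The exponent depends only on the homogeneous part $G$ of the noise coefficient. If $G$ is linear, then $q_c$ is the deterministic exponent $2/d$ and the Marcus--V\'eron classification extends to the stochastic equation. For every non linear $G$ this classification fails and $q_c<2/d$. The exponent can be arbitrarily small.

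\medskip
\textit{Keywords:} stochastic partial differential equations, singular terminal data, gradient noise, uniqueness, removable singularities, relative entropy.}

\section*{Introduction}

The backward doubly stochastic differential equations of Pardoux and Peng \cite{PP} represent the solutions of semilinear stochastic partial differential equations (SPDEs), including their Sobolev solutions \cite{BM}. Building on Popier's work \cite{Po} on backward equations with infinite terminal values, Matoussi, Piozin and Popier \cite{MPP} considered
\begin{equation}\label{eq:back}
u(t,x)=h(x)+\int_t^T\big(\ope u-u^{1+q}\big)(s,x)\,ds+\int_t^T g(s,x,u,\sigma^*\nabla u)\,\overleftarrow{dB_s},
\end{equation}
where $q>0$ and $h\ge 0$ equals $+\infty$ on a closed set $\cS$. They constructed a minimal solution and gave conditions under which it attains $h$ in the mean outside $\cS$. They did not decide whether there are other solutions. Later work on singular backward equations has mostly concerned the behavior of the minimal solution at time $T$ (see \cite{PSS} and its references). The uniqueness results that we know in that literature, such as \cite{GP}, are for $g=0$ and $h\equiv+\infty$.

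The model for these questions is the case $g=0$, $\ope=\frac12\Delta$, where everything depends on the position of $q$ with respect to $2/d$. Point singularities are removable if $q\ge 2/d$ (Brezis and Friedman \cite{BF}), and there is a very singular solution if $q<2/d$ (Brezis, Peletier and Terman \cite{BPT}). For $q<2/d$, Marcus and V\'eron \cite{MV} proved that the non negative solutions correspond bijectively to their traces, which are the pairs formed by a closed set and a Radon measure on its complement. Le Gall \cite{LG} obtained the case $d=q=1$ with the Brownian snake. For $q\ge 2/d$ this trace no longer determines the solution, and a finer one is needed \cite{GV}.

Our purpose is to find out what becomes of this picture for \eqref{eq:back}. The answer depends on the function $G(z)=\lim_{\lambda\to\infty}g(0,\lambda z)/\lambda$, which is positively homogeneous.
\begin{itemize}
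\item The solutions for $g$ and for $G$ are in bijection, and corresponding solutions have the same terminal behavior.
\item There is an exponent $q_c=q_c(G)$ such that uniqueness holds, and point singularities exist, exactly when $q<q_c$.
\item We have $q_c=2/d$ if and only if $G$ is linear. Otherwise $q_c<2/d$. For $G(z)=\sqrt\eps|z|$ the exponent is of order $1-\eps$.
\end{itemize}
So a non linear gradient noise, however weak, removes singularities which the deterministic equation keeps, and destroys uniqueness for exponents where the deterministic equation has it. The reason is that the total mass of a solution without absorption is then a non constant martingale, which tends to zero at a polynomial rate.

There are two main obstacles. The deterministic uniqueness proof relies on time shifts and on linear combinations of solutions, and neither is available here. Moreover the lower bounds on a solution near $\cS$ are random, and they can be very poor at some scales. We use instead the relative entropy $(v-u)_+^N/(1+v)^{N-1}$. Its damping rate near $\cS$ is proportional to $N$, so it is enough to have a lower bound at most scales.

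Convex homogeneous entropies are classical for linear equations \cite{MMP}. Our pointwise bounds adapt arguments of Nash \cite{Na}, and we use the weak Harnack inequality of Dareiotis and Gerencs\'er \cite{DG}. Decay accelerated by a non linear gradient noise has been observed for stochastic Hamilton--Jacobi equations \cite{GGLS}, and the reflected recursion of Section \ref{sub:example} is close in spirit to \cite{GG}. The use of many small balls to defeat uniqueness comes from the deterministic supercritical theory.

Section \ref{sect:main} contains the assumptions and the statements. The reduction to a homogeneous noise is in Section \ref{sect:entropy} and the critical exponent is studied in Section \ref{sect:exponent}. Sections \ref{sect:sub} and \ref{sect:super} treat the cases $q<q_c$ and $q\ge q_c$. Section \ref{sect:trace} deals with traces.

\section{Setting and main results}\label{sect:main}

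We reverse time once and for all, so that the terminal condition becomes an initial condition and the backward integral becomes an It\^o integral. Let $B$ be an $m$-dimensional Brownian motion on $[0,\infty)$ and $(\cF_t)$ its completed filtration. In particular $\cF_{0+}$ is trivial. The equation is
\begin{equation}\tag{$E_g$}
du=\big(\ope u-u^{1+q}\big)dt+g(t,x,u,\sigma^*\nabla u)\cdot dB_t,\qquad 0<t\le T,\quad x\in\R^d.
\end{equation}
Here $\ope=\frac12\mathrm{Trace}(\sigma\sigma^*D^2)+b\cdot\nabla$. The coefficients $b(x)$ and $\sigma(x)$ are bounded together with their first two derivatives, and $\sigma\sigma^*$ is uniformly elliptic. The function $g$ is progressively measurable with values in $\R^m$. It satisfies the following \textbf{Assumptions (A)}, for some $K\ge0$ and $\eps\in(0,1)$, and all $y,y'\ge0$, $z,z'\in\R^d$, $r\in[0,1]$. We omit the variables $(\omega,t,x)$.
\begin{gather}
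g(0,0)=0,\qquad |g(y,z)-g(y',z')|\le K|y-y'|+\sqrt\eps\,|z-z'|,\tag{A1}\\
|g(ry,rz)-rg(y,z)|\le K(1-r)(1+y).\tag{A2}
\end{gather}
By (A2), $|g(0,\lambda z)/\lambda-g(0,\lambda'z)/\lambda'|\le K/\lambda$ for $\lambda\le\lambda'$. Hence $G(z)=\lim_{\lambda\to\infty}g(0,\lambda z)/\lambda$ exists. It is positively homogeneous of degree one and $\sqrt\eps$-Lipschitz, and
\begin{equation}\label{eq:gG}
|g(y,z)-G(z)|\le K(1+y).
\end{equation}
For example, (A) holds for the sum of any such $G$ and any Lipschitz function of $y$ vanishing at $0$. It also holds for $g=\sqrt\eps(\sqrt{1+|z|^2}-1)$. The condition $g(y,0)=0$ of \cite{MPP} is not required.

Let $\rho$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. We write $\rho(f)=\int f\rho\,dx$, and $L^p_\rho$, $H^1_\rho$ for the weighted spaces. The open ball with center $y$ and radius $r$ is $D_r(y)$, and $D_r=D_r(0)$. Suprema and infima in $x$ are essential ones.

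\begin{defin}
A solution on $[s,T]$ is a non negative adapted process in
$$L^2(\Omega;C([s,T];L^2_\rho))\cap L^2(\Omega\times(s,T);H^1_\rho)\cap L^{2+q}(\Omega\times(s,T);L^{2+q}_\rho)$$
which satisfies $(E_g)$ in the sense of distributions in $x$. A \emph{solution} is a process which is a solution on $[s,T]$ for every $s>0$.
\end{defin}

\begin{defin}\label{def:data}
A Borel function $h:\R^d\to[0,\infty]$ is \emph{admissible} if $\cS=\{h=\infty\}$ is closed and $h$ is locally integrable on $\cR=\R^d\setminus\cS$. The set $\cS$ is \emph{thick} if every open set which meets $\cS$ meets it in positive measure.

A solution $u$ has \emph{initial value} $h$ if, in probability as $t\to0$, $u_t\to h$ in $L^1_\loc(\cR)$ and $u_t\to\infty$ locally in measure on $\cS$. It is \emph{strongly singular} at $y$ if, for some $R$,
$$\limsup_{t\to0}\ t^{1/q-d/2}\,\E\int_{D_{R\sqrt t}(y)}u_t\,dx>0.$$
\end{defin}

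For every admissible $h$ there is a minimal solution with initial value $h$, and it attains this value almost surely (Proposition \ref{prop:min}). Our first theorem shows that only $G$ matters. Put
$$e_N(u,v)=\frac{|u-v|^N}{(1+u\vee v)^{N-1}},\qquad \cE_N(u,v)=\rho\big(e_N(u,v)\big).$$

\begin{thm}\label{thm:red}
Assume (A). For every solution $u$ of $(E_g)$ there is a unique solution $\tilde u$ of $(E_G)$ such that, for all $N>3\vee(2/q)$,
\begin{equation}\label{eq:close}
\E\,\cE_N(u_t,\tilde u_t)\le C_N\,t^{N/2-1/q},\qquad 0<t\le T.
\end{equation}
The map $u\mapsto\tilde u$ is an increasing bijection between the two sets of solutions, and $\cE_N(u_t,\tilde u_t)\to0$ a.s. The solutions $u$ and $\tilde u$ have the same initial values and the same strongly singular points.
\end{thm}

When $G=0$, this identifies the solutions of the SPDE with those of the deterministic equation, for every $q$ and every $\ope$ as above. For the other results we assume that the principal part has constant coefficients:
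\begin{equation}\tag{H}
\sigma=I,\qquad b=0,\qquad G \text{ does not depend on }(\omega,t,x).
\end{equation}
Let $S_{s,t}f$ be the value at time $t$ of the solution of the equation without absorption,
\begin{equation}\label{eq:free}
dv=\tfrac12\Delta v\,dt+G(\nabla v)\cdot dB_t,\qquad v_s=f,
\end{equation}
and let
$$a(s,t)=\inf_{D_{\sqrt t}}S_{s,t}\ind_{D_{\sqrt s}},\qquad 0<s<t.$$

\begin{thm}\label{thm:exp}
As $t\to\infty$, $-\log a(1,t)/\log t$ converges in $L^1(\Omega)$ to a constant $\Lambda=\Lambda(G)$, and
$$\frac d2\le\Lambda\le\frac{C_d}{1-\eps}.$$
We have $\Lambda=d/2$ if and only if $G$ is linear. If $m=1$ and $G(z)=\sqrt\eps|z|$, then $\Lambda\ge c/(1-\eps)$ for an absolute constant $c>0$.
\end{thm}

The critical exponent is $q_c=1/\Lambda$. The main result of the paper is the following.

\begin{thm}\label{thm:main}
Under (A) and (H) the following statements are equivalent.
\begin{enumerate}
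\item[(i)] $q<q_c$.
\item[(ii)] For every admissible $h$ with $\cS$ thick, $(E_g)$ has exactly one solution with initial value $h$.
\item[(iii)] $(E_g)$ has a non zero solution which tends to $0$ in $L^1_\loc(\R^d\setminus\{0\})$ in probability as $t\to0$.
\end{enumerate}
If $q<q_c$, then for every admissible $h$, whether or not $\cS$ is thick, exactly one solution has initial value $h$ and is strongly singular at each point of $\cS$. If $q\ge q_c$, uniqueness fails for $h=\infty\ind_\cS$, for some compact set $\cS$ which is the closure of its interior.
\end{thm}

Finally let $\cS$ be closed and let $\mu$ be a non negative Radon measure on $\cR=\R^d\setminus\cS$. We say that $u$ has \emph{trace} $(\cS,\mu)$ if, in probability, $\int u_t\phi\,dx\to\int\phi\,d\mu$ for all $\phi\in C_c(\cR)$, and $\int u_t\phi\,dx\to\infty$ for all non negative $\phi\in C_c(\R^d)$ which do not vanish identically on $\cS$.

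\begin{thm}\label{thm:trace}
Assume (A) and (H). If $G$ is linear and $q<2/d$, then every solution has a trace, which is attained almost surely, and every pair $(\cS,\mu)$ is the trace of exactly one solution. If $G$ is not linear, then for no $q>0$ is there a solution with trace $(\emptyset,\mu)$, where $\mu$ is a positive multiple of a Dirac mass.
\end{thm}

We have no closed formula for $\Lambda$ and no description of all the solutions when $G$ is not linear. Theorems \ref{thm:exp}--\ref{thm:trace} are not proved for variable principal coefficients.

Throughout, $k=1+1/q$, and $c,C$ are positive constants whose values may change. We write $dX\preceq Y\,dt$ when $X-\int Y\,dt$ is a continuous local supermartingale.

\section{Relative entropy, reduction to a homogeneous noise}\label{sect:entropy}

\subsection{It\^o formula and comparison}

By the variational theory of monotone SPDEs \cite{Pa,KR}, every non negative $\cF_s$-measurable $f\in L^2(\Omega;L^2_\rho)$ is the value at time $s$ of a unique solution on $[s,T]$. (Extend $g$ and the absorption to $y<0$ by $g(0,z)$ and $y|y|^q$. Non negativity follows from \eqref{eq:contr} below.) The same holds for \eqref{eq:free}.

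Consider two processes with this regularity, such that
$$du=(\ope u-F_u)dt+H_u\cdot dB,\qquad dv=(\ope v-F_v)dt+H_v\cdot dB,$$
and put $Z_u=\sigma^*\nabla u$, $Z_v=\sigma^*\nabla v$. Let $\Phi$ be $C^2$, with bounded first and second derivatives on a convex set containing the values of $(u,v)$. Let $\Theta\ge0$ be a $C^{1,2}$ function which is $O(\rho)$ together with its derivatives. Mollification in $x$ gives the usual It\^o formula: up to a martingale,
\begin{equation}\label{eq:ito}
d\int\Phi\Theta\,dx=\int\Big\{\Phi\,(\partial_t+\ope^*)\Theta-(\Phi_uF_u+\Phi_vF_v)\Theta+\tfrac12\big(Q(H)-Q(Z)\big)\Theta\Big\}dx\,dt,
\end{equation}
where $\Phi=\Phi(u,v)$ and $Q(Z)=\Phi_{uu}|Z_u|^2+2\Phi_{uv}Z_u\cdot Z_v+\Phi_{vv}|Z_v|^2$.

Suppose that $H_u=g(u,Z_u)$ and $H_v=g(v,Z_v)$. Then (A1) gives $|H_v-H_u|^2\le|Z_v-Z_u|^2+C|v-u|^2$. Taking for $\Phi$ the usual convex approximations of $w=(v-u)^+$, we get
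\begin{equation}\label{eq:kato}
d\int w\Theta\,dx\preceq\int\big\{w(\partial_t+\ope^*)\Theta-\ind_{w>0}(F_v-F_u)\Theta\big\}dx\,dt .
\end{equation}
In particular, if $F_v\ge F_u$ on $\{v>u\}$, we have the contraction and comparison principle
\begin{equation}\label{eq:contr}
\E\big[\rho((v_t-u_t)^+)\,\big|\,\cF_s\big]\le e^{C(t-s)}\rho((v_s-u_s)^+).
\end{equation}

By Jensen's inequality, $y(t)=\E\rho(u_t)$ satisfies $y'\le Cy-y^{1+q}$ for a solution $u$. We can therefore fix $C_1$, independent of $g$, such that every solution satisfies
\begin{equation}\label{eq:mean}
\E\rho(u_t)\le C_1t^{-1/q},\qquad t\le T,
\end{equation}
and such that a solution on $[s,T]$ satisfies \eqref{eq:mean} as soon as it does so at $t=s$. In the same way the energy estimate gives $\E\rho(u_t^2)\le C(t-s)^{-2/q}$ for solutions on $[s,T]$.

It follows that solutions are stable under limits. Let $u^j$ be solutions on $[s_j,T]$, $s_j\to0$, which converge in $L^1(\Omega;L^1_\rho)$ at each $t>0$. The limit at time $s>0$ lies in $L^2(\Omega;L^2_\rho)$ by Fatou's lemma. By \eqref{eq:contr}, the limit coincides on $[s,T]$ with the solution issued from this value. So it is a solution.

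\subsection{Minimal solution}

For a bounded Borel function $f\ge0$, let $U[f]$ be the solution on $[0,T]$ issued from $f$. For any Borel $f:\R^d\to[0,\infty]$, let $U[f]$ be the increasing limit of $U[f\wedge n]$. We set $U_A=U[\infty\ind_A]$.

For a closed set $F$ let $d_F=1\wedge\dist(\cdot,F)$. Truncating the regularized distance of \cite[Chapter VI]{St}, we obtain a function $\delta_F$, smooth outside $F$, with
$$c\,d_F\le\delta_F\le C d_F,\qquad |\nabla\delta_F|+\delta_F|D^2\delta_F|\le C.$$
The constants depend only on $d$.

\begin{lem}\label{lem:KO}
Let $u,v$ be solutions and $w=(v-u)^+$. Then $d\rho(w\delta_F^{2k})\preceq C\,dt$, with $C$ independent of $F$. Moreover
\begin{equation}\label{eq:KO}
\E\rho(w_td_F^{2k})\le Ct
\end{equation}
if $w_t\to0$ in $L^1_\loc(F^c)$ in probability, and also if $u=U[f]$, $v=U[f']$ with $f'\le f$ outside $F$.
\end{lem}

\begin{proof}
We have $\ope^*(\delta_F^{2k}\rho)\le C\delta_F^{2k-2}\rho$, and $v^{1+q}-u^{1+q}\ge w^{1+q}$ where $w>0$. Since $k$ is the conjugate exponent of $1+q$, Young's inequality gives $Cw\delta_F^{2k-2}-w^{1+q}\delta_F^{2k}\le C'$. So the first claim follows from \eqref{eq:kato}.

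In the first case of \eqref{eq:KO}, let $F_\eta=\{\dist(\cdot,F)\le\eta\}\cup\{|x|\ge1/\eta\}$ and $X=\rho(w\delta_{F_\eta}^{2k})$. Then $X_s\to0$ in probability, and $\E[X_t;X_s\le\lambda]\le\lambda+Ct$. Let $s$, $\lambda$ and $\eta$ tend to $0$ in this order. In the second case, apply the first claim to $U[f\wedge n]$ and $U[f'\wedge n]$.
\end{proof}

For $h$ admissible, let $\cS_r=\{\dist(\cdot,\cS)\le r\}$ and $\overline U[h]=\lim_{r\downarrow0}U[h+\infty\ind_{\cS_r}]$.

\begin{prop}\label{prop:min}
The solutions $U[h]\le\overline U[h]$ have initial value $h$, and for $U[h]$ the convergence holds almost surely. Every solution with initial value $h$ dominates $U[h]$.
\end{prop}

\begin{proof}
Each $U[h\wedge n]$ is a.s.\ continuous in $L^2_\rho$ at $t=0$. This gives the divergence on $\cS$. Let $F$ be the complement of a relatively compact open subset of $\cR$. We apply Lemma \ref{lem:KO} and the maximal inequality for non negative supermartingales to $U[h\wedge n']-U[h\wedge n]$, and let $n'\to\infty$:
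$$\prb\Big(\sup_{0<t\le\tau}\rho\big((U[h]-U[h\wedge n])_t\,\delta_F^{2k}\big)>\lambda\Big)\le\lambda^{-1}\Big(\rho\big((h-n)^+\delta_F^{2k}\big)+C\tau\Big).$$
Letting $\tau\to0$ and then $n\to\infty$ proves that $U[h]_t\to h$ in $L^1_\loc(\cR)$ a.s. By \eqref{eq:KO} with $F=\cS_r$ and $r\to0$, we have $\E\rho((\overline U[h]-U[h])_td_\cS^{2k})\le Ct$. Hence $\overline U[h]$ also has initial value $h$.

If $u$ has initial value $h$, then $\E\rho((h\wedge n-u_s)^+)\to0$ as $s\to0$ by bounded convergence. So \eqref{eq:contr} gives $u\ge U[h\wedge n]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}

For a constant $\kappa>0$ and a convex function $\varphi$, consider $\Phi=(\kappa+v)\varphi(r)$ with $r=(\kappa+u)/(\kappa+v)$. Its Hessian has rank at most one:
\begin{equation}\label{eq:hess}
Q(H)-Q(Z)=\frac{\varphi''(r)}{\kappa+v}\Big(|H_u-rH_v|^2-|Z_u-rZ_v|^2\Big).
\end{equation}
This is non positive if $H_u=G(Z_u)$ and $H_v=G(Z_v)$, because $rG(Z_v)=G(rZ_v)$. We take $\kappa=1$ and
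$$\Psi(u,v)=(1+v)(1-r)_+^N=\frac{(v-u)_+^N}{(1+v)^{N-1}}\le(v-u)^+,$$
so that $e_N(u,v)=\Psi(u,v)+\Psi(v,u)$. On $\{u<v\}$ we have $r\ge u/v$ and $v^q-u^q\ge(q\wedge1)v^{q-1}(v-u)$. Therefore
\begin{equation}\label{eq:damp}
\Psi_uu^{1+q}+\Psi_vv^{1+q}\ge N(1-r)^{N-1}\big(rv^{1+q}-u^{1+q}\big)\ge N(q\wedge1)\,uv^{q-1}\,\Psi\ge0.
\end{equation}

Suppose first that $u$ and $v$ solve the same equation, $(E_g)$ or $(E_G)$. Since $u-rv=r-1$, Assumptions (A) give
$$|H_u-rH_v|\le\sqrt\eps|Z_u-rZ_v|+2K(1-r)(1+v)\quad\text{on }\{u<v\}.$$
We use $(\sqrt\eps\alpha+\beta)^2-\alpha^2\le\beta^2/(1-\eps)$. Then \eqref{eq:hess} is at most $C\Psi$. By \eqref{eq:ito} with $\Theta=\rho$,
\begin{equation}\label{eq:same}
\E\,\cE_N(u_t,v_t)\le C\,\E\,\cE_N(u_s,v_s),\qquad s\le t.
\end{equation}

Suppose next that one of them solves $(E_g)$ and the other solves $(E_G)$. By \eqref{eq:gG}, $|H_u-rH_v|\le\sqrt\eps|Z_u-rZ_v|+K(1+v)$ on $\{u<v\}$. So \eqref{eq:hess} is at most $C\Psi^{1-2/N}(1+v)^{2/N}$, and H\"older's inequality gives
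\begin{equation}\label{eq:diff}
d\cE_N(u,v)\preceq C\,\cE_N(u,v)^{1-2/N}\rho(1+u+v)^{2/N}dt.
\end{equation}

Now let $u$ be a solution of $(E_g)$, and let $v^s$ solve $(E_G)$ on $[s,T]$ with $v^s_s=u_s$. Both satisfy \eqref{eq:mean}. By \eqref{eq:diff}, the quantity $y=\sup_{s\le\tau\le t}\E\,\cE_N(u_\tau,v^s_\tau)$ satisfies $y\le Cy^{1-2/N}t^{1-2/(qN)}$, since $N>2/q$. Thus
$$\E\,\cE_N(u_t,v^s_t)\le Ct^{N/2-1/q},$$
uniformly in $s$. For $s'<s\le t$, this estimate and \eqref{eq:same} give
$$\E\,\cE_N(v^{s'}_t,v^s_t)\le C\,\E\,\cE_N(v^{s'}_s,u_s)\le Cs^{N/2-1/q}.$$
Since $\E\rho(|u-v|)\le(\E\,\cE_N(u,v))^{1/N}(\E\rho(1+u+v))^{1-1/N}$, the family $v^s_t$ is Cauchy in $L^1(\Omega;L^1_\rho)$ as $s\to0$. Its limit $\tilde u$ solves $(E_G)$, and \eqref{eq:close} follows from Fatou's lemma.

If $v$ is any solution of $(E_G)$ with $\E\,\cE_N(u_s,v_s)\to0$, then \eqref{eq:same} shows that $v^s\to v$, so $v=\tilde u$. The whole argument is symmetric in $g$ and $G$, hence $u\mapsto\tilde u$ is a bijection. It is increasing by \eqref{eq:contr}. By \eqref{eq:diff}, \eqref{eq:close} and the maximal inequality, $\prb(\sup_{t\le\tau}\cE_N(u_t,\tilde u_t)>\lambda)\le C\lambda^{-1}\tau^{N/2-1/q}$. This gives the almost sure convergence. Finally, for $0<\eta<1$,
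\begin{equation}\label{eq:transfer}
(1-\eta)|u-\tilde u|\le\eta(1+u\wedge\tilde u)+\eta^{1-N}e_N(u,\tilde u).
\end{equation}
As $N$ is arbitrarily large in \eqref{eq:close}, $u$ and $\tilde u$ have the same initial values, the same strongly singular points and the same traces. \qed

\subsection{The homogeneous equation}

From now on (H) holds. By Theorem \ref{thm:red} we may and do assume that $g=G$. Solutions then extend uniquely to all $t>0$.

The equation is invariant under translations in $x$, with the same Brownian motion. It is invariant under $u\mapsto r^{2/q}u(r^2t,rx)$, with the Brownian motion $r^{-1}B_{r^2t}$. Equation \eqref{eq:free} has the same invariances. In addition $S_{s,t}$ is increasing and $S_{s,t}(\lambda f+\kappa)=\lambda S_{s,t}f+\kappa$ for $\cF_s$-measurable $\lambda,\kappa\ge0$. By the Markov property, estimates for deterministic $f$ apply to $\cF_s$-measurable $f$, conditionally on $\cF_s$.

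Compare a solution $u$ with the spatially constant solution equal to $n$ at time $s$, using \eqref{eq:contr}, and let $n\to\infty$ and $s\to0$. This gives the first of the bounds
\begin{equation}\label{eq:bounds}
u_t\le(qt)^{-1/q},\qquad (s/t)^{1/q}S_{s,t}u_s\le u_t\le S_{s,t}u_s.
\end{equation}
The other two follow by comparison, since $0\le u^q\le1/(qt)$. Similarly, as $0\le S_{s,t}\ind_A\le1$, for $\cF_s$-measurable $\theta\ge0$ we have
\begin{equation}\label{eq:sub}
u_s\ge\theta\ind_A\quad\Longrightarrow\quad u_t\ge\big(\theta^{-q}+q(t-s)\big)^{-1/q}S_{s,t}\ind_A .
\end{equation}

\section{The critical exponent}\label{sect:exponent}

This section concerns only \eqref{eq:free}. For this equation the weight $\rho$ may be replaced by any power $\rho^\alpha$, $\alpha\in\R$. We may therefore compare with solutions of exponential growth. If $f\ge0$ is bounded with compact support, we may also use the test function $\Theta=1$, and the mass $\int S_{0,t}f\,dx$ is a martingale.

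\subsection{Lower bounds, existence of $\Lambda$}

\begin{lem}\label{lem:spread}
For $R\ge1$ there is $C=C(d,R)$ such that, for $\tau\in[1/R,R]$ and $\lambda\ge1$,
$$\prb\Big(\inf_{D_R}S_{0,\tau}\ind_{D_1}<e^{-C\lambda/(1-\eps)}\Big)\le Ce^{-\lambda}.$$
\end{lem}

\begin{proof}
Let $\kappa\ge4$, $v_0=e^{-\kappa(|x|\wedge1)}$ and $v_t=S_{0,t}v_0$. Then $e^{-\kappa}\le v\le1$. The inequality $v_0(\cdot+y)\le e^{\kappa|y|}v_0$ is preserved by $S_{0,t}$, so $z=\log v$ is $\kappa$-Lipschitz in $x$. Moreover
$$dz=\tfrac12\big(\Delta z+|\nabla z|^2-|G(\nabla z)|^2\big)dt+G(\nabla z)\cdot dB.$$
Fix a probability density $\phi=\zeta^2$ with $\zeta\in C_c^\infty(D_{1/12})$. For $y\in D_R$ put $\phi_t=\phi(\cdot-ty/\tau)$ and $I_t=\int|\nabla z_t|^2\phi_t$. After an integration by parts, the terms containing $\partial_t\phi_t$ and $\Delta z$ are bounded by $C\sqrt{I_t}$. Hence
$$d\int z\phi_t\,dx\ge\Big(\frac{1-\eps}4I_t-\frac C{1-\eps}\Big)dt+d\mathcal N_t,$$
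where $\mathcal N$ is a martingale with $d\langle\mathcal N\rangle\le I\,dt$. By the exponential martingale inequality, $\mathcal N_\tau+\frac{1-\eps}4\langle\mathcal N\rangle_\tau\ge-2\lambda/(1-\eps)$ with probability at least $1-e^{-\lambda}$. Also $\int z_0\phi\ge-\kappa/12$.

Let $y$ run through a finite $\frac1{12}$-net of $D_R$ and use the Lipschitz bound. With probability at least $1-Ce^{-\lambda}$ we get $z_\tau\ge-\kappa/4-C'\lambda/(1-\eps)$ on $D_R$, where $C'\ge1$ does not depend on $\kappa$. Choose $\kappa=4C'\lambda/(1-\eps)$. Since $v_0\le\ind_{D_1}+e^{-\kappa}$, we obtain $S_{0,\tau}\ind_{D_1}\ge e^{-\kappa/2}-e^{-\kappa}\ge e^{-\kappa}$ on $D_R$.
\end{proof}

We also need to start from a measurable set. The weak Harnack inequality \cite[Theorem 2.2]{DG} concerns $dv=\partial_i(a^{ij}\partial_jv)dt+\sigma^{il}\partial_iv\,dB^l$ on $[0,4]\times D_2$, with bounded predictable coefficients such that $2a-\sigma\sigma^*$ is uniformly elliptic. It states that if $v\ge0$ and $|\{v_0\ge1\}\cap D_2|\ge\eta|D_2|$, then
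$$\prb\Big(\inf_{[3,4]\times D_1}v<e^{-\lambda}\Big)\le C\lambda^{-\delta}.$$
The constants $C,\delta>0$ depend only on $d$, $\eta$ and the bounds on the coefficients. Equation \eqref{eq:free} has this form, with $a=I/2$ and $\sigma^{il}=G^l(\nabla v)\partial_iv/|\nabla v|^2$. Rescale so that $D_2$ becomes $D_{R\sqrt s}$, and then apply Lemma \ref{lem:spread}. This yields the next lemma, with $L=2(1+R^2)$.

\begin{lem}\label{lem:harnack}
Given $R\ge1$ and $\eta,\beta>0$, there are $L>1$ and $c>0$ with the following property. If $s>0$, $f\ge0$ is bounded and $|\{f\ge1\}\cap D_{R\sqrt s}|\ge\eta s^{d/2}$, then $S_{s,Ls}f\ge c$ on $D_{\sqrt{Ls}}$ with probability at least $1-\beta$.
\end{lem}

Monotonicity and homogeneity give $a(r,t)\ge a(r,s)a(s,t)$ for $r<s<t$. The variable $a(s,t)\in[0,1]$ depends only on the increments of $B$ on $[s,t]$, and its law depends only on $t/s$. By Lemma \ref{lem:spread}, $\E|\log a(1,t)|\le C_d/(1-\eps)$ for $2\le t\le4$.

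Brownian scaling is ergodic, so Kingman's subadditive ergodic theorem \cite{Ki} applies to $-\log a(2^i,2^j)$. It gives the convergence in Theorem \ref{thm:exp} along $t=2^n$, with $\Lambda\le C_d/(1-\eps)$. For $2^n\le t<2^{n+1}$ we have
$$a(1,2^{n-1})\,a(2^{n-1},t)\le a(1,t)\le a(1,2^{n+2})/a(t,2^{n+2}),$$
and the full convergence follows. Since
\begin{equation}\label{eq:amass}
a(1,t)\le Ct^{-d/2}\int S_{1,t}\ind_{D_1}\,dx
\end{equation}
and the mass has constant expectation, Jensen's inequality gives $\Lambda\ge d/2$.

If $G(z)=\beta z$ for a matrix $\beta$, then $S_{1,t}f(x)=(p*f)(x+\beta^*(B_t-B_1))$, where $p$ is the centered Gaussian density with covariance $(t-1)(I-\beta^*\beta)$. Thus $a(1,t)\ge ct^{-d/2}\exp(-C|B_t-B_1|^2/t)$ for $t\ge2$, and $\Lambda=d/2$.

\subsection{Loss of mass for a non linear noise}

\begin{lem}\label{lem:nash}
For bounded $f\ge0$ and $t>0$, $\ \E\|S_{0,t}f\|_\infty^{1/4}\le C\big(t^{-d/2}\|f\|_{1}\big)^{1/4}$.
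\end{lem}

\begin{proof}
By scaling and monotone approximation we may assume that $t=1$ and that $f$ has compact support. Let $v_t=S_{0,t}f$ and $X^n=\int v^n\,dx$ for $n=1,2,4,\dots$ Each $X^n$ is a non negative supermartingale. It\^o's formula and Nash's inequality give
$$dX^{2n}\preceq-(1-\eps)\|\nabla v^n\|_2^2\,dt\le-c\,(X^{2n})^{1+2/d}(X^n)^{-4/d}dt,$$
with $c$ independent of $n$.

Condition on $\cF_s$, and let $\tau$ be the first time after $s$ when $X^n$ reaches $\nu X^n_s$, where $\nu>1$. Then $\prb(\tau<\infty)\le1/\nu$. By Jensen's inequality, $y(t)=\E[X^{2n}_t;t<\tau]$ satisfies $y'\le-c(\nu X^n_s)^{-4/d}y^{1+2/d}$ in integrated form. So $y(s+\ell)\le C(\nu X^n_s)^2\ell^{-d/2}$. With probability at least $1-2/\nu$ we therefore have
$$X^{2n}_{s+\ell}\le C\nu^3\ell^{-d/2}(X^n_s)^2.$$
Use this with $n=2^j$, $s=s_j=1-2^{-j}$, $\ell=2^{-j-1}$ and $\nu=2^{j+2}\lambda$, where $\lambda\ge1$. Outside an event of probability $1/\lambda$ we obtain $\|v_{s_j}\|_{2^j}\le C\lambda^3\|f\|_1$ for all $j$. Since $v_{s_j}\to v_1$ in $L^2$, this implies $\|v_1\|_\infty\le C\lambda^3\|f\|_1$. The moment bound follows.
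\end{proof}

Equation \eqref{eq:free} has explicit exponential solutions. Comparison with them gives, for $\xi\in\R^d$,
\begin{equation}\label{eq:wave}
f\le e^{\xi\cdot x}\quad\Longrightarrow\quad S_{0,t}f\le\exp\Big(\xi\cdot x+G(\xi)\cdot B_t+\tfrac t2\big(|\xi|^2-|G(\xi)|^2\big)\Big).
\end{equation}

\begin{prop}\label{prop:mass}
If $G$ is not linear, there is $c\in(0,1)$ such that $M_n=\int S_{1,4^n}\ind_{D_1}dx$ satisfies $\E M_n^{1/4}\le C(1-c)^n$. Consequently $\Lambda>d/2$.
\end{prop}

\begin{proof}
Let $0\le f\le e^{-|x|}$. Then \eqref{eq:wave} holds simultaneously for all $|\xi|\le1$, so
\begin{equation}\label{eq:env}
S_{0,3}f\le Ce^{|B_3|-|x|}.
\end{equation}
There are $\xi_1,\xi_2,\xi_3$ in the unit ball with $\xi_1+\xi_2+\xi_3=0$ and $\gamma=\frac13\sum G(\xi_i)\ne0$. Indeed, otherwise $G$ would be odd and additive, hence linear. The geometric mean of the three bounds \eqref{eq:wave} gives $S_{0,3}f\le Ce^{\gamma\cdot B_3}$. On the event $\{|B_3+\lambda\gamma|\le1\}$, which has positive probability, this and \eqref{eq:env} imply
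\begin{equation}\label{eq:kill}
\int S_{0,3}f\,dx\le C(1+\lambda)^de^{-\lambda|\gamma|^2}.
\end{equation}
The right side tends to $0$ as $\lambda\to\infty$.

Let $f_n(x)=2^{nd}(S_{1,4^n}\ind_{D_1})(2^nx)$, which has mass $M_n$, and let $\Gamma_n=\sup_xe^{|x|}f_n(x)$. Write $\E_n$ for the conditional expectation given $\cF_{4^n}$. Given this $\sigma$-field, $f_{n+1}$ has the law of $2^d(S_{0,3}f_n)(2\,\cdot)$, computed with an independent Brownian motion. Taking the geometric mean of \eqref{eq:env} and of the uniform bound, we get
$$\Gamma_{n+1}\le C\big(\Gamma_ne^{|B_3|}\,\|S_{0,3}f_n\|_\infty\big)^{1/2}.$$
Put $x_n=M_n^{1/4}$ and $y_n=\Gamma_n^{1/4}$, and note that $x_n\le Cy_n$. Lemma \ref{lem:nash} and the Cauchy--Schwarz inequality give
$$\E_ny_{n+1}\le C\sqrt{x_ny_n}\le\tfrac14y_n+C_2x_n .$$

Since $M$ is a martingale, $\E_nx_{n+1}\le x_n$. On $\{y_n\le4C_2x_n\}$ we have $f_n\le(4C_2)^4M_ne^{-|x|}$. So by \eqref{eq:kill}, $M_{n+1}\le M_n/2$ with conditional probability bounded below. The function $1+(x-1)/4-x^{1/4}$ is non negative, and it is bounded away from $0$ on $[0,\frac12]$. Hence $\E_nx_{n+1}\le(1-c_1)x_n$ on $\{y_n\le4C_2x_n\}$, for some $c_1>0$.

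Let $\theta=c_1/(2C_2)$ and $V_n=x_n+\theta y_n$. Then
$$\E_nV_{n+1}\le\begin{cases}(1-c_1/2)\,x_n+\theta y_n/4&\text{if }y_n\le4C_2x_n,\\ x_n+\theta y_n/2&\text{otherwise.}\end{cases}$$
As $x_n\le Cy_n$, in both cases $\E_nV_{n+1}\le(1-c)V_n$. This proves the estimate, and $\Lambda>d/2$ follows from \eqref{eq:amass} and Jensen's inequality.
\end{proof}

\subsection{The case $G(z)=\sqrt\eps|z|$}\label{sub:example}

Since $\Lambda\ge d/2$, we may assume that $\eps\ge1/3$. Put $\kappa=1/(1-\eps)$, and let $N_n=(B_{4^{n+1}}-B_{4^n})/(\sqrt3\,2^n)$, which are independent standard normal variables. Define $A_0=0$, $r_0=1$ and
$$r_n'=r_n+\sqrt{3\eps}\,N_n+\tfrac32,\qquad r_{n+1}=\tfrac12(r_n')^+,\qquad A_{n+1}=A_n+(r_n')^-.$$
We claim that
$$S_{1,4^n}\ind_{D_1}(x)\le\exp\big(-\kappa\big[A_n+(2^{-n}|x_1|-r_n)^+\big]\big).$$
This is clear for $n=0$. If it holds at time $4^n$, then \eqref{eq:wave} with $\xi=0$ and $\xi=\pm\kappa2^{-n}e_1$ gives the same bound at time $4^{n+1}$, with $r_n'$ in place of $r_n$. The induction closes because $(\alpha-r')^+\ge(r')^-+(\alpha/2-(r')^+/2)^+$ for $\alpha\ge0$.

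Now $2\E r_{n+1}\le\E r_n+\frac32+\sqrt3$, so $\E r_n\le4$. By Jensen's inequality, $\E(r_n')^-\ge\E(\frac{11}2+N_0)^-=:c>0$. Thus $-\E\log a(1,4^n)\ge\kappa cn$. The proof of Theorem \ref{thm:exp} is complete. \qed

\section{Uniqueness below the critical exponent}\label{sect:sub}

\subsection{Persistence of strong singularities}

\begin{lem}\label{lem:persist}
Let $q<q_c$ and $R\ge1$. There are positive random variables $\xi_R(t)$, $t>0$, whose law does not depend on $t$, with the following property. If a solution $u$ is strongly singular at $y$, then for every $t$, almost surely,
$$u_t\ge\xi_R(t)\,t^{-1/q}\quad\text{on }D_{R\sqrt t}(y).$$
In particular the set of strongly singular points of $u$ is closed.
\end{lem}

The variables $\xi_R(t)$ depend neither on $u$ nor on $y$. This is essential in what follows.

\begin{proof}
Let $Y_t=\sup_{D_{\sqrt t}(y)}(tu_t^q)^{-1}\in(0,\infty]$. By \eqref{eq:sub} and translation invariance,
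\begin{equation}\label{eq:rec}
Y_t\le a(s,t)^{-q}\Big(\frac stY_s+q\Big),\qquad s<t.
\end{equation}
Since $\Lambda<1/q$, there is $L\ge2$ with $-q\,\E\log a(1,L)<\log L$. Fix $t$ and put $t_i=tL^{-i}$. The variables $A_i=L^{-1}a(t_i,t_{i-1})^{-q}$ are independent and identically distributed, with $\E\log A_i<0$. So $\Pi_n=A_1\cdots A_n$ tends to $0$ exponentially fast a.s., and $\Xi_t=qL\sum_{n\ge1}\Pi_n$ is finite. Its law does not depend on $t$. Iterating \eqref{eq:rec}, we get
\begin{equation}\label{eq:perp}
Y_t\le\Pi_nY_{t_n}+\Xi_t .
\end{equation}

Recall that $s^{1/q}u_s$ is bounded. Since $u$ is strongly singular at $y$, there are $R'\ge1$, $c>0$ and arbitrarily small times $s$ such that, with probability at least $c$,
$$\big|\{s^{1/q}u_s\ge c\}\cap D_{R'\sqrt s}(y)\big|\ge cs^{d/2}.$$
By \eqref{eq:bounds} and Lemma \ref{lem:harnack}, there are $\lambda<\infty$ and deterministic times $s_j\le2^{-j}$ such that $\prb(Y_{s_j}\le\lambda)\ge c/2$. The event that $Y_{s_j}\le\lambda$ infinitely often belongs to $\cF_{0+}$. It therefore has probability one.

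For large $j$ choose $n_j$ with $t_{n_j}/s_j\in[L,L^2)$, so that $n_j\ge c'j$. By Lemma \ref{lem:spread} and the Borel--Cantelli lemma, a.s.\ $a(s_j,t_{n_j})\ge e^{-\sqrt j}$ for large $j$. Hence \eqref{eq:rec} gives $\liminf_j\Pi_{n_j}Y_{t_{n_j}}=0$, and \eqref{eq:perp} gives $Y_t\le\Xi_t$. By \eqref{eq:bounds} we may take
$$\xi_R(t)=\Xi_{t/2}^{-1/q}\inf_{D_{R\sqrt t}}S_{t/2,t}\ind_{D_{\sqrt{t/2}}},$$
which is positive by Lemma \ref{lem:spread}. The bound passes to limit points $y$, so these are strongly singular too.
\end{proof}

\subsection{Damping at most scales}

\begin{lem}\label{lem:PL}
There are constants $C_0,R\ge1$, depending only on $d$ and $q$, with the following property. Let $F$ be closed, $\Theta=(\delta_F^{2k}+t^k)\rho$ and $0<s<1$. Let $w,V$ be non negative random fields on $[s,1]\times\R^d$ such that $X_t=\int w_t\Theta_t\,dx$ satisfies
$$dX\preceq\int w\,\big(\partial_t\Theta+\tfrac12\Delta\Theta-V\Theta\big)dx\,dt.$$
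Let $(O_t)$ be a progressively measurable family of events with $\prb(O_t^c)\le\beta$. Assume that on $O_t$ we have $V_t\ge C_0/t$ on $\{w_t>0\}\cap\{\dist(\cdot,F)<R\sqrt t\}$. Then
$$\prb(X_t>\lambda)\le4C_0\beta+e^{C_0}\lambda^{-1}s^{-1/2}\,\E X_s,\qquad s\le t\le1,\quad\lambda>0 .$$
\end{lem}

\begin{proof}
For $t\le1$ we have
$$\partial_t\Theta+\tfrac12\Delta\Theta\le C(\delta_F^{2k-2}+t^{k-1})\rho\le\frac{C_0\,\Theta}{d_F^2+t}.$$
Take $R=2\sqrt{C_0}$. Where $\dist(\cdot,F)\ge R\sqrt t$, the factor $C_0/(d_F^2+t)$ is at most $C_0+1/(4t)$. Elsewhere it is at most $C_0/t$, and on $O_t$ this is compensated by $V$. So $Xe^{-A}$ is a non negative supermartingale, where
$$A_t=\int_s^t\Big(C_0+\frac1{4\tau}+\frac{C_0}\tau\ind_{O_\tau^c}\Big)d\tau.$$
By Markov's inequality, the last term contributes at most $\frac14\log(1/s)$ to $A_1$, except on an event of probability at most $4C_0\beta$. Outside this event $e^{A_t}\le e^{C_0}s^{-1/2}$, and the result follows.
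\end{proof}

\subsection{Proof of Theorem \ref{thm:main} when $q<q_c$}

\textbf{Uniqueness.} Let $u$ and $v$ have initial value $h$, and assume that $u$ is strongly singular at each point of $\cS$. We show that $v\le u$. Let $C_0$ and $R$ be as in Lemma \ref{lem:PL}, with $F=\cS$. For $\xi>0$ set
\begin{equation}\label{eq:good}
O_t=\big\{u_t\ge\xi t^{-1/q}\ \text{on }\{\dist(\cdot,\cS)<R\sqrt t\}\big\}.
\end{equation}
Given $\beta>0$, Lemma \ref{lem:persist}, applied to a countable dense subset of $\cS$, provides $\xi$ such that $\prb(O_t^c)\le\beta$ for all $t$.

Take $w=\Psi(u,v)$. By \eqref{eq:ito}, \eqref{eq:hess} and \eqref{eq:damp}, the differential inequality of Lemma \ref{lem:PL} holds with $V=N(q\wedge1)uv^{q-1}\ind_{v>u}$. On $O_t$, at the points where $v>u$ and $\dist(\cdot,\cS)<R\sqrt t$, the first bound in \eqref{eq:bounds} gives
$$uv^{q-1}=\frac uv\,v^q\ge\frac{q^{1/q}\xi^{1+q}}t.$$
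So $V\ge C_0/t$ there if $N$ is large enough. Since $w\le(v-u)^+$, \eqref{eq:KO} and \eqref{eq:bounds} give $\E X_s\le Cs+s^k(qs)^{-1/q}\le Cs$.

Let $s\to0$ and then $\lambda\to0$ in Lemma \ref{lem:PL}. We obtain $\prb(X_t>0)\le4C_0\beta$ for $t\le1$. The event $\{X_t>0\}$ is the event that $v_t\le u_t$ fails, and it does not depend on $N$ or $\xi$. As $\beta$ is arbitrary, $v\le u$. By symmetry, at most one solution has initial value $h$ and is strongly singular on all of $\cS$.

\medskip
\textbf{Density points.} Let $y$ be a Lebesgue density point of a Borel set $A$. We have $U_A\ge U[r^{-2/q}\ind_A]$. By scaling, $r^{2/q}U[r^{-2/q}\ind_A](r^2,y+r\,\cdot)$ has the law of $U[\ind_{(A-y)/r}](1,\cdot)$. By \eqref{eq:contr}, the latter tends to the constant $(1+q)^{-1/q}$ in $L^1(\Omega;L^1_\rho)$ as $r\to0$. So $U_A$ is strongly singular at $y$.

If $\cS$ is thick, its density points are dense in it. By Proposition \ref{prop:min} and Lemma \ref{lem:persist}, every solution with initial value $h$ is then strongly singular on all of $\cS$. This proves (ii).

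For a general $\cS$, each $y\in\cS$ is interior to $\cS_r$. So the lower bound of Lemma \ref{lem:persist} holds at $y$ for $U[h+\infty\ind_{\cS_r}]$, uniformly in $r$. Hence $\overline U[h]$ is strongly singular on $\cS$, which is the remaining existence statement. The choice $h=\infty\ind_{\{0\}}$ proves (iii). \qed

\section{Removability and non uniqueness}\label{sect:super}

Let $W=\overline U[\infty\ind_{\{0\}}]=\lim_{r\downarrow0}U_{D_r}$. Its law is invariant under scaling. It dominates every solution $u$ which tends to $0$ in $L^1_\loc(\R^d\setminus\{0\})$. Indeed $u\le U_{\R^d}=(qt)^{-1/q}$. So \eqref{eq:KO}, applied with $F=D_r^c$ and with $F=\{0\}$, gives $\E\rho((u-U_{D_r})_t^+)\le C_rt$, and then \eqref{eq:contr} gives $u\le U_{D_r}$. Thus (iii) is equivalent to $W\neq0$.

\subsection{Points are removable if $q\ge q_c$}

\begin{prop}\label{prop:remov}
If $W\ne0$, then $q<q_c$.
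\end{prop}

\begin{proof}
\textit{Step 1. Positivity and concentration of $W$.} The events $\{W_t\neq0\}$ decrease in $t$ and have the same probability. They therefore coincide a.s.\ with an event of $\cF_{0+}$, which has probability one. The law of $\inf_{D_{R\sqrt t}}t^{1/q}W_t$ does not depend on $t$. By \eqref{eq:bounds} and Lemmas \ref{lem:harnack} and \ref{lem:spread}, this variable is a.s.\ positive, for every $R$.

Take $C_0$ and $R$ from Lemma \ref{lem:PL} and $\beta=1/(16C_0)$. Define $O_t$ by \eqref{eq:good} with $u=W$ and $\cS=\{0\}$, and choose $\xi$ such that $\prb(O_t^c)\le\beta$.

Write $\delta=\delta_{\{0\}}$. By \eqref{eq:KO}, $\E\rho(W_t\delta^{2k})\le Ct$. Since $\Delta(\delta^{2j+2}\rho)\le C_j\delta^{2j}\rho$, induction with \eqref{eq:kato} gives
\begin{equation}\label{eq:mom}
\E\rho(W_t\delta^{2j})\le C_jt^{j-1/q},\qquad j=k,k+1,\dots
\end{equation}

\textit{Step 2. Removing the absorption gains a power.} Fix $N\ge2$ with $N\xi^q\ge2C_0$. For $s<\xi\wedge1$ let $v_t=S_{s,t}W_s\ge W_t$ and
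$$w=\frac{(W+s)^N}{(v+s)^{N-1}}.$$
This is the entropy of \eqref{eq:hess} with $\kappa=s$ and $\varphi(r)=r^N$. By \eqref{eq:ito}, the differential inequality of Lemma \ref{lem:PL} holds for $F=\{0\}$ and $V=NW^{1+q}/(W+s)$. On $O_t$ we have $W_t\ge\xi t^{-1/q}\ge s$ in $D_{R\sqrt t}$, so $V\ge C_0/t$ there. Also $w_s=W_s+s$, so $\E X_s\le Cs$.

The lemma gives $X_1\le Cs^{1/2}$ with probability at least $1/2$. Intersect this event with $O_1$. With probability at least $7/16$ we get $\int_{D_1}(v_1+s)^{1-N}dx\le Cs^{1/2}$, and hence
$$v_1+s\ge cs^{-\eta}\ \text{ on three quarters of }D_1,\qquad\eta=\frac1{2N-2}.$$

\textit{Step 3. Comparison with $\Lambda$.} Fix $\theta\in(0,1)$ and let $r^2=s^{1-\theta}$. We have $W_s\le(qs)^{-1/q}\ind_{D_r}+W_s\ind_{D_r^c}$. By \eqref{eq:contr} and \eqref{eq:mom},
$$\E\rho\Big(\big(v_1-(qs)^{-1/q}S_{s,1}\ind_{D_r}\big)^+\Big)\le C_js^{j\theta-1/q},$$
which tends to $0$ with $s$ if $j$ is large. So for small $s$, with probability at least $1/4$, we have $S_{s,1}\ind_{D_r}\ge cs^{1/q-\eta}$ on half of $D_1$.

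The function $S_{s,1}\ind_{D_r}$ has the same law as $S_{r^2,\tau}\ind_{D_r}$, where $\tau=1-s+r^2\in[1,2]$. By Lemma \ref{lem:harnack} there is $L$, independent of $s$, such that
$$\prb\big(a(r^2,L\tau)\ge cs^{1/q-\eta}\big)\ge\tfrac18 .$$
But $\log a(r^2,L\tau)/\log s\to(1-\theta)\Lambda$ in probability as $s\to0$. Hence $(1-\theta)\Lambda\le1/q-\eta$. Since $\eta$ does not depend on $\theta$, we conclude that $\Lambda<1/q$.
\end{proof}

\subsection{Two solutions with the same data}

Let $q\ge q_c$, so that $W=0$ and (iii) fails. To complete the proof of Theorem \ref{thm:main}, we construct the compact set announced there. Put
$$J(A)=\E\rho\big(U_A(1,\cdot)\big).$$
This set function is increasing and is unaffected by Lebesgue null sets. By \eqref{eq:contr} it is continuous along increasing unions.

\medskip
\textbf{A null set which is not removable.} Let $F$ be a finite union of closed dyadic cubes. For small dyadic $r$, divide $F$ into cubes of side $r$ and keep in each the concentric cube of side $r/2$. Call the resulting set $F^r$, so that $|F^r|=2^{-d}|F|$. By \eqref{eq:sub} and translation invariance,
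$$U_{F^r}(r^2,\cdot)\ge(qr^2)^{-1/q}\alpha_r\ind_F,\qquad\alpha_r=\inf_{D_{r\sqrt d}}S_{0,r^2}\ind_{D_{r/4}}.$$
The variable $\alpha_r$ is positive by Lemma \ref{lem:spread}, and its law does not depend on $r$. So for each $n$ we have $U_{F^r}(r^2,\cdot)\ge n\ind_F$ with probability tending to $1$ as $r\to0$. Comparison and the Markov property give $\liminf_{r\to0}J(F^r)\ge\E\rho(U[n\ind_F](1,\cdot))$ for all $n$. That is,
$$\liminf_{r\to0}J(F^r)\ge J(F).$$

Start from a cube $F_0$. Then $J(F_0)=4c_0>0$ by \eqref{eq:sub} and Lemma \ref{lem:spread}. Iterating the construction, we find decreasing compact sets $F_j$ with $|F_j|\to0$ and $J(F_j)\ge2c_0$. Their intersection $F_\infty$ is a non empty compact null set. Every neighborhood $O$ of $F_\infty$ contains some $F_j$, and so $J(O)\ge2c_0$.

\medskip
\textbf{Small balls are negligible.} Let $A$ be compact and $y\notin A$. We claim that
$$J(A\cup D_r(y))\to J(A)\quad\text{as }r\to0.$$
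Let $u=\lim_{r\downarrow0}U_{A\cup D_r(y)}\ge U_A$. Apply \eqref{eq:KO} with $F=A$ to $U_{A\cup D_r(y)}$ and $U_{D_r(y)}$. The latter decreases to $W(\cdot,\cdot-y)=0$, so $\E\rho(u_td_A^{2k})\le Ct$. Next apply \eqref{eq:KO} to $U_{A\cup D_r(y)}$ and $U_A$, with $F$ a closed ball centered at $y$ and disjoint from $A$. Since $d_A+d_F$ is bounded below, the two estimates give $\E\rho((u-U_A)_t)\le C't$. By \eqref{eq:contr}, $u=U_A$, which proves the claim.

\medskip
\textbf{Conclusion.} Let $(z_j)$ be a sequence in $F_\infty$ all of whose tails are dense in $F_\infty$. Using the claim, choose successively disjoint closed balls $K_j\subset D_{1/j}(z_j)\setminus F_\infty$ such that
$$J(K_1\cup\dots\cup K_j)\le(1-2^{-j})c_0.$$
The set $\cS=F_\infty\cup\bigcup_jK_j$ is compact and is the closure of its interior. For $h=\infty\ind_\cS$,
$$\E\rho\big(U[h](1,\cdot)\big)=J(\cS)\le c_0,\qquad\E\rho\big(\overline U[h](1,\cdot)\big)=\lim_{r\to0}J(\cS_r)\ge2c_0.$$
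By Proposition \ref{prop:min}, both solutions have initial value $h$. By forward uniqueness they cannot coincide on any interval $(0,T]$. Theorem \ref{thm:main} is proved. \qed

\section{Link with initial traces}\label{sect:trace}

We prove Theorem \ref{thm:trace}. By \eqref{eq:transfer} and the almost sure convergence in Theorem \ref{thm:red}, it is again enough to consider $g=G$.

\medskip
\textbf{Linear $G$.} Let $G(z)=\beta z$. By the It\^o--Wentzell formula, $u$ is a solution if and only if $u_t(x)=\mathsf u_t(x+\beta^*B_t)$, where $\mathsf u\ge0$ solves
$$\partial_t\mathsf u=\tfrac12\mathrm{Trace}\big((I-\beta^*\beta)D^2\mathsf u\big)-\mathsf u^{1+q}.$$
Here $\mathsf u_t$ is a function of $\mathsf u_s$ for every $s<t$. It is thus $\cF_{0+}$-measurable, that is, deterministic.

For $q<2/d$, the theorem of Marcus and V\'eron \cite{MV} states that every non negative solution of $\partial_t\mathsf u=\Delta\mathsf u-\mathsf u^{1+q}$ on $(0,\infty)\times\R^d$ has a trace $(\cS,\mu)$, and that each pair is the trace of exactly one solution. It applies here after a linear change of variables. Since $B_t\to0$, the solution $u$ has almost surely the same trace as $\mathsf u$.

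\medskip
\textbf{Non linear $G$.} Suppose that the trace of $u$ is a Dirac mass of size $\kappa>0$, located at $0$ without loss of generality. Let $p_t$ be the heat kernel and let $\phi\in C_c^\infty(\R^d)$ be non negative. By \eqref{eq:kato}, $s\mapsto\int u_s\,(p_{t-s}*\phi)\,dx$ is a non negative supermartingale on $(0,t]$. As $s\to0$ it tends to $\kappa(p_t*\phi)(0)$ in probability, the region $|x|\ge1$ being controlled by \eqref{eq:KO}. Hence $\E u_t\le\kappa p_t$.

Let $f_s=\lambda s^{-d/2}\ind_{D_{\lambda\sqrt s}}$. Since $u_s\le S_{s/2,s}u_{s/2}$, Lemma \ref{lem:nash} gives
$$\prb\big(\|u_s\|_\infty>\lambda s^{-d/2}\big)\le C\lambda^{-1/4}.$$
On the complementary event, $(u_s-f_s)^+\le u_s\ind_{|x|\ge\lambda\sqrt s}$, and this function has expected mass at most $\kappa\int_{|x|\ge\lambda}p_1$. By \eqref{eq:contr}, $\rho((u_t-S_{s,t}f_s)^+)$ tends to $0$ in probability as $\lambda\to\infty$, uniformly in $s<t$.

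On the other hand, for fixed $\lambda$, Proposition \ref{prop:mass} and scaling show that the mass of $S_{s,t}f_s$ tends to $0$ in probability as $s\to0$. So $u_t=0$ for every $t$, which contradicts $\kappa>0$. \qed

\begin{thebibliography}{99}

\bibitem{BM} V.~Bally and A.~Matoussi. Weak solutions for SPDEs and backward doubly stochastic differential equations. \emph{J. Theoret. Probab.} 14 (2001), 125--164.

\bibitem{BF} H.~Brezis and A.~Friedman. Nonlinear parabolic equations involving measures as initial conditions. \emph{J. Math. Pures Appl.} 62 (1983), 73--97.

\bibitem{BPT} H.~Brezis, L.~A.~Peletier and D.~Terman. A very singular solution of the heat equation with absorption. \emph{Arch. Rational Mech. Anal.} 95 (1986), 185--209.

\bibitem{DG} K.~Dareiotis and M.~Gerencs\'er. Local $L_\infty$-estimates, weak Harnack inequality, and stochastic continuity of solutions of SPDEs. \emph{J. Differential Equations} 262 (2017), 615--632. Numbering as in arXiv:1503.04472.

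\bibitem{GG} P.~Gassiat and B.~Gess. Regularization by noise for stochastic Hamilton--Jacobi equations. \emph{Probab. Theory Related Fields} 173 (2019), 1063--1098.

\bibitem{GGLS} P.~Gassiat, B.~Gess, P.-L.~Lions and P.~E.~Souganidis. Long-time behavior of stochastic Hamilton--Jacobi equations. \emph{J. Funct. Anal.} 286 (2024).

\bibitem{GV} K.~Gkikas and L.~V\'eron. Complete classification of the positive solutions of heat equation with super critical absorption. \emph{Adv. Nonlinear Stud.} 14 (2014), 47--113.

\bibitem{GP} P.~Graewe and A.~Popier. Asymptotic approach for backward stochastic differential equation with singular terminal condition. arXiv:1906.05154.

\bibitem{Ki} J.~F.~C.~Kingman. The ergodic theory of subadditive stochastic processes. \emph{J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.

\bibitem{KR} N.~V.~Krylov and B.~L.~Rozovskii. Stochastic evolution equations. \emph{J. Soviet Math.} 16 (1981), 1233--1277.

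\bibitem{LG} J.-F.~Le Gall. A probabilistic approach to the trace at the boundary for solutions of a semilinear parabolic partial differential equation. \emph{J. Appl. Math. Stochastic Anal.} 9 (1996), 399--414.

\bibitem{MV} M.~Marcus and L.~V\'eron. Initial trace of positive solutions of some nonlinear parabolic equations. \emph{Comm. Partial Differential Equations} 24 (1999), 1445--1499.

\bibitem{MPP} A.~Matoussi, L.~Piozin and A.~Popier. Stochastic partial differential equations with singular terminal condition. arXiv:1505.04624.

\bibitem{MMP} P.~Michel, S.~Mischler and B.~Perthame. General relative entropy inequality: an illustration on growth models. \emph{J. Math. Pures Appl.} 84 (2005), 1235--1260.

\bibitem{Na} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Pa} \'E.~Pardoux. \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones.} Th\`ese, Universit\'e Paris XI, 1975.

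\bibitem{PP} \'E.~Pardoux and S.~Peng. Backward doubly stochastic differential equations and systems of quasilinear SPDEs. \emph{Probab. Theory Related Fields} 98 (1994), 209--227.

\bibitem{Po} A.~Popier. Backward stochastic differential equations with singular terminal condition. \emph{Stochastic Process. Appl.} 116 (2006), 2014--2056.

\bibitem{PSS} A.~Popier, S.~Samuel and A.~D.~Sezer. Continuity problem for singular BSDE with random terminal time. arXiv:2011.05200.

\bibitem{St} E.~M.~Stein. \emph{Singular Integrals and Differentiability Properties of Functions.} Princeton University Press, 1970.

\end{thebibliography}

\end{document}
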